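\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Optimal Initial Data for Quasilinear Parabolic Equations]{The Optimal Initial Data for Quasilinear Parabolic Equations on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the initial data from which every quasilinear parabolic system of order $2p$ on a closed manifold has a classical solution for short time. They are exactly the functions in $W^{2p-1,\infty}$ which belong to the little Zygmund class of order $2p-1$. For these data we also prove uniqueness and Lipschitz dependence. For a single equation of order at least four, posed on a ball of jets, the same characterization holds.
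\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, let $p,N\ge1$ be integers and put
$$m=2p,\qquad k=2p-1.$$
For $u:M\to\RR^N$ we write $Ju=(u,\nabla u,\dots,\nabla^ku)$, a section of the bundle $\cJ=\bigoplus_{j\le k}(T^*M)^{\otimes j}\otimes\RR^N$, and $\|u\|_k=\|Ju\|_{L^\infty}$. We study the problem
\begin{equation}\label{eq0}
\begin{cases}
u_t=Q[u]=A^{i_1\dots i_m}(t,Ju)\nabla^m_{i_1\dots i_m}u+b(t,Ju)&\text{in }M\times(0,T],\\
u(\,\cdot\,,0)=u_0&\text{on }M.
\end{cases}
\end{equation}
Here $A$ and $b$ are smooth on $[0,1]\times\cU$ for some open set $\cU\subset\cJ$ (so they also depend on $x\in M$), and the components of $A$ are $N\times N$ matrices. We say that $Q$ is \emph{parabolic on $\cU$} if Petrovskii's condition holds there: for every covector $\xi\ne0$, the eigenvalues of $(-1)^{p-1}A^{i_1\dots i_m}\xi_{i_1}\cdots\xi_{i_m}$ have positive real part. A \emph{solution} is a smooth map $u$ on $M\times(0,T]$, with $Ju\in\cU$, which satisfies the equation and tends to $u_0$ in the sense of distributions as $t\to0$.

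Mantegazza and Martinazzi~\cite{MM} proved short time existence, uniqueness and continuous dependence for $u_0\in C^\infty(M)$, when $N=1$, $\cU=\cJ$ and
\begin{equation}\label{struct}
A=(-1)^{p-1}E_1\otimes\dots\otimes E_p
\end{equation}
with positive definite $(2,0)$--tensors $E_\ell$. They impose no growth condition on $A$ and $b$. Our purpose is to find all the data for which a theorem of this generality can hold.

Fix finitely many charts onto $B_3\subset\RR^n$ such that the preimages of $B_1$ cover $M$. For $u\in W^{k,\infty}(M)$ and $0<r\le1$ set
$$
\omega_u(r)=\sup\ \rho^{-k}\inf_{\deg P\le k}\ \sup_{B_\rho(x)}|u-P|,
$$
where $P$ is a polynomial and the first supremum is over the charts, $|x|\le1$ and $0<\rho\le r$. Clearly $\omega_u\le C\|u\|_k$. We define
$$
\cZ=\bigl\{u\in W^{k,\infty}(M):\ \omega_u(r)\to0\text{ as }r\to0\bigr\}.
$$
This is the intersection of $W^{k,\infty}$ with the little Zygmund class of order $k$. It contains $C^k$ and, more generally, every $u$ with $\nabla^ku\in L^\infty\cap\mathrm{VMO}$. We call a solution \emph{tame} if $Ju$ stays in a compact subset of $\cU$ and $t^{1/m}\|\nabla^mu(t)\|_{L^\infty}\to0$ as $t\to0$.

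\begin{teo}\label{exist}
Let $Q$ be parabolic on $\cU$ and let $K\subset\cU$ be a compact set with convex fibres. There are $\ve_0,C>0$ with the following property. If $u_0\in W^{k,\infty}(M)$, $Ju_0\in K$ almost everywhere and
$$\ve(T):=\omega_{u_0}(T^{1/m})+T^{1/m}\le\ve_0,$$
then problem~\eqref{eq0} has a solution $u$ on $M\times(0,T]$ such that $Ju$ stays in a compact subset of $\cU$ and $t^{1/m}\|\nabla^mu(t)\|_{L^\infty}\le C\ve(t)$. Moreover:
\begin{enumerate}
\item[(i)] the solutions obtained from two such data satisfy $\sup_t\|u(t)-u'(t)\|_k\le C\|u_0-u_0'\|_k$;
\item[(ii)] if $u_0\in\cZ$, then $u$ is the unique tame solution;
\item[(iii)] if $u_0\in C^k(M)$, then $u$ is the unique solution in $C^0([0,T];C^k(M))$.
\end{enumerate}
\end{teo}

When $\cU=\cJ$ we can take for $K$ a ball bundle, so every $u_0\in\cZ$ is allowed. When $u_0\in C^k$ we can take the graph of $Ju_0$, so parabolicity is needed only along the datum. For smooth data, (ii) shows that $u$ is the solution of~\cite{MM}.

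Our main result is that the class $\cZ$ cannot be enlarged by a single element.

\begin{teo}\label{systems}
Let $N\ge2$, $p\ge1$ and let $u_0$ be an $\RR^N$--valued distribution on $M$. Problem~\eqref{eq0} has a short time solution for every operator which is parabolic on $\cJ$ if and only if $u_0\in\cZ$.
\end{teo}

The obstruction is also present within the class of equations of~\cite{MM}.

\begin{teo}\label{scalar}
Let $N=1$, $p\ge2$ and $u_0\in W^{k,\infty}(M)$.
\begin{enumerate}
\item[(a)] If $u_0\notin\cZ$, then for every $R>0$ there is a uniformly elliptic operator of the form~\eqref{struct} for which~\eqref{eq0} has no solution with $|Ju|\le R$, however small $T$ is. Hence, given any $R>\|u_0\|_k$, the problem has a short time solution for every operator parabolic on $\{\zeta\in\cJ:|\zeta|<R\}$ if and only if $u_0\in\cZ$.
\item[(b)] If $u_0=|x_1|^{k}$ near the origin of some chart, there is an operator of the form~\eqref{struct}, parabolic on all of $\cJ$, for which~\eqref{eq0} has no solution with $Ju$ bounded, however small $T$ is.
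\end{enumerate}
\end{teo}

By (b), the theorem of~\cite{MM} fails in $W^{2p-1,\infty}$ on every closed manifold and for every $p\ge2$, while it holds in $C^{2p-1}$ by Theorem~\ref{exist}. The scalar result is weaker than Theorem~\ref{systems} in two respects. It does not exclude solutions with unbounded jet, and we do not know whether the operator in (a) can always be chosen independently of $R$. We leave aside the case $N=p=1$, where the maximum principle bounds the gradient and arbitrary Lipschitz data can be handled, see for instance~\cite{EH}.

\medskip

Let us compare these statements with earlier work. Huang~\cite{Hu} removed the structure~\eqref{struct} and treated fully nonlinear, strongly parabolic systems with data in $C^{m+\alpha}$; for the semigroup approach in H\"older classes see~\cite{Lu}. The use of scaling invariant spaces is due to Koch and Lamm~\cite{KL1,KL2}. In~\cite{KL2} they consider general problems of order two, for data whose critical derivative has small local oscillation or is a small BMO perturbation of a continuous function, and they discuss whether such smallness is needed. Auscher and Bechtel~\cite{AB} deal with scalar equations of order two in divergence form with bounded data.

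The results closest to Theorem~\ref{exist} are those of Chen, Hu and Nguyen~\cite{CHN1,CHN2}. They develop Schauder estimates of arbitrary order for symmetric positive symbols and obtain critical well--posedness for many local and nonlocal models. For the Peskin problem they reach Lipschitz data in the little Zygmund class, and they point out that their other models should allow the same improvement. A geometric counterpart of this condition is the Reifenberg flatness used by Hershkovits~\cite{He} for the mean curvature flow. Thus Theorem~\ref{exist} extends a known principle to all Petrovskii systems, and its proof uses ideas of~\cite{KL2,CHN1}. As far as we know, the necessity of the condition, that is, Theorems~\ref{systems} and~\ref{scalar}, is new.

\medskip

Here is the plan of the paper. Section~\ref{secexist} derives Theorem~\ref{exist} from a linear estimate. Section~\ref{secsys} proves Theorem~\ref{systems} by a test function argument, in the spirit of~\cite{BP}. In Section~\ref{secscalar} we prove Theorem~\ref{scalar}, reducing part (a) to Lemma~\ref{TV}. This lemma says that a higher order total variation flow on the line cannot move while staying Lipschitz. For order four, examples of instantaneous formation of jumps were found by Giga and Giga~\cite{GG}; we need the loss of the Lipschitz bound for all nonmonotone data and all orders. The last two sections contain the proofs of this lemma and of the linear estimate.

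\medskip

{\em Positive constants are denoted by $c$ and $C$, and their values may differ at each occurrence. The symbol $D$ stands for spatial derivatives in a chart.}

\section{Proof of Theorem~\ref{exist}}\label{secexist}

We use the parabolic distance $d(x,y)+|t-s|^{1/m}$ and the corresponding H\"older spaces. We need two classical facts about linear Petrovskii systems of order $m$ with coefficients and right--hand side $f$ of class $C^{1/2}$.
\begin{enumerate}
\item[(S1)] If $w$ is a $C^{m+1/2}$ solution in a cylinder, its $C^{m+1/2}$ norm in a smaller cylinder with the same final time is at most $C(\|f\|_{C^{1/2}}+\sup|w|)$. The constant depends on the cylinders, on the norms of the coefficients and on a compact set of parabolic tensors containing the values of the leading one. If the coefficients and $f$ have more derivatives, so does $w$, with the corresponding estimates.
\item[(S2)] On $M\times[t_0,t_1]$ the system has a unique $C^{m+1/2}$ solution with zero initial datum.
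\end{enumerate}
These are due to Solonnikov~\cite{So}, see also~\cite[Chapter~VII]{LSU}. The passage to closed manifolds in~\cite[Section~2]{Hu} uses only his estimates and the segment joining the operator to $-(-\Delta)^p$, so it applies to Petrovskii systems.

In this section $r=t^{1/m}$. Let $[f]_t$ be the H\"older seminorm of exponent $1/2$ on $M\times[t/2,t]$, computed in the charts over pairs of points with $d(x,y)\le r$. Put $|f|_t=\sup_{M\times[t/2,t]}|f|+r^{1/2}[f]_t$. We work in the Banach spaces $X_T$ and $Y_T$ defined by the norms
$$
\|w\|_{X_T}=\sup_{0<t\le T}\Bigl(\sum_{j=0}^mr^{j-k}|\nabla^jw|_t+r|w_t|_t\Bigr),\qquad
\|f\|_{Y_T}=\sup_{0<t\le T}r|f|_t.
$$

\begin{prop}\label{linear}
For every compact set $\mathcal A$ of parabolic tensors on $M$ there are $\ve_1,C>0$ such that the following holds. If $T\le\ve_1$, if $\bar A(x,t)\in\mathcal A$ and if $r^{1/2}[\bar A]_t\le\ve_1$ for $0<t\le T$, then $\de_t-\bar A\cdot\nabla^m$ is an isomorphism of $X_T$ onto $Y_T$, whose inverse has norm at most $C$.
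\end{prop}

The proof is given in Section~\ref{seclin}. Note that $\bar A$ need not have a limit as $t\to0$.

We first regularize the datum. Take $\varrho\in C_c^\infty(B_1)$ with $P*\varrho=P$ for all polynomials of degree at most $k$, and let $\varrho_r=r^{-n}\varrho(\cdot/r)$. Let $\chi_i$ be a partition of unity subordinate to the preimages of $B_1$, and put
$$\bar u(\,\cdot\,,t)=\sum_i\chi_i\,(u_0*\varrho_r),$$
where the $i$--th convolution is taken in the $i$--th chart.

\begin{lemma}\label{moll}
We have $|J\bar u|\le C\|u_0\|_k$, $|\bar u-u_0|\le C\omega_{u_0}(r)r^k$ and
\begin{equation}\label{ubar}
|\de_t^l\nabla^j\bar u|\le C_{j,l}\bigl(\omega_{u_0}(r)+r\|u_0\|_k\bigr)r^{k-j-ml}\qquad\text{if }j+ml>k.
\end{equation}
If $Ju_0\in K$ almost everywhere, then $\dist(J\bar u,K)\to0$ as $\ve(t)\to0$, uniformly in $u_0$.
\end{lemma}

\begin{proof}
The first bound is clear. Given $x$, choose $P$ of degree at most $k$ with $|u_0-P|\le\omega_{u_0}(r)r^k$ on $B_r(x)$. As $P*\varrho_r=P$, the second bound follows. For $j+ml>k$ we also get
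$$|\de_t^lD^j(u_0*\varrho_r)(x)|=|(u_0-P)*\de_t^lD^j\varrho_r(x)|\le C\omega_{u_0}(r)r^{k-j-ml}.$$
The remaining terms in $\de_t^l\nabla^j\bar u$ occur only if $l=0$ and $j>k$, and are bounded by $C\|u_0\|_k$. This gives~\eqref{ubar}.

Let now $\varrho^+\ge0$ be a mollifier supported in $B_1$. Since $D^kP$ is constant, $D^k(u_0*\varrho_r)$ differs from $(D^ku_0)*\varrho_r^+$ by $O(\omega_{u_0}(r))$. The lower derivatives of $u_0*\varrho_r$ differ from those of $u_0$ by $O(r)$, and the derivatives of $\sum\chi_i$ vanish. So, up to an error $O(\ve(t))$, the jet $J\bar u(x,t)$ is a convex combination of averages of $Ju_0$ over coordinate balls of radius $r$ around $x$. As $K$ is compact with convex fibres, every limit point of such combinations as $r\to0$ lies in $K$.
\end{proof}

\emph{Existence.} Fix a compact neighbourhood $K'\subset\cU$ of $K$. Using a cut--off function, extend $A$ and $b$ from $K'$ to smooth compactly supported functions on $[0,1]\times\cJ$. Write $A[u]=A(t,Ju)$, $b[u]=b(t,Ju)$, $\bar A=A[\bar u]$ and $\ve=\ve(T)$. By Lemma~\ref{moll}, if $\ve_0$ is small then $J\bar u\in K'$ and
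$$
|J\bar u|_t\le C,\qquad r^{1/2}[\bar A]_t+r|\nabla^m\bar u|_t+r|\bar u_t|_t\le C\ve(t).
$$
Hence Proposition~\ref{linear} applies to $\bar A$. For $u=\bar u+w$ the equation becomes
\begin{equation}\label{fix}
w_t-\bar A\cdot\nabla^mw=\cN(\bar u,w):=(A[\bar u+w]-\bar A)\cdot\nabla^mw+A[\bar u+w]\cdot\nabla^m\bar u+b[\bar u+w]-\bar u_t.
\end{equation}
Let $\|w\|_{X_T},\|w'\|_{X_T}\le\delta\le1$. We have $|fh|_t\le C|f|_t|h|_t$ and
$$|A[\bar u+w]-A[\bar u+w']|_t+|b[\bar u+w]-b[\bar u+w']|_t\le C|J(w-w')|_t\le C\|w-w'\|_{X_T}.$$
Therefore
\begin{equation}\label{contr}
\|\cN(\bar u,0)\|_{Y_T}\le C\ve,\qquad\|\cN(\bar u,w)-\cN(\bar u,w')\|_{Y_T}\le C(\delta+\ve)\|w-w'\|_{X_T}.
\end{equation}
Choose first $\delta$ and then $\ve_0$ small. By the contraction principle, \eqref{fix} has a unique solution in the $\delta$--ball of $X_T$, and $\|w\|_{X_T}\le C\ve$. The same argument on shorter intervals gives $\|w\|_{X_t}\le C\ve(t)$ for all $t\le T$. If $\ve_0$ is small we get $Ju\in K'$, so $u$ solves the original equation. It is smooth for $t>0$ by repeated use of (S1), it tends uniformly to $u_0$, and it satisfies the stated bound.

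\medskip

\emph{Proof of (i).} Write $u'=\bar u'+w'$. Then $w'_t-\bar A\cdot\nabla^mw'=\cN(\bar u',w')$, where we keep the same $\bar A$ on both sides. Lemma~\ref{moll}, applied to $u_0-u_0'$, gives
$$\sup_t|J(\bar u-\bar u')|_t+\|\cN(\bar u,w')-\cN(\bar u',w')\|_{Y_T}\le C\|u_0-u_0'\|_k.$$
Together with~\eqref{contr} and Proposition~\ref{linear}, this yields $\|w-w'\|_{X_T}\le C\|u_0-u_0'\|_k$, and (i) follows.

\medskip

\emph{Proof of (ii).} Here $\ve(t)\to0$, so $u$ is tame. Let $u'$ be a tame solution with the same datum and put $w'=u'-\bar u$. By the equation $|u'_t|=o(r^{-1})$, hence $|u'-u_0|=o(r^k)$. Thus $|w'|=o(r^k)$ and $|\nabla^mw'|+|w'_t|=o(r^{-1})$. Interpolation gives $|Jw'|_t\to0$. For small $t$ it follows that $Ju'\in K'$ and $|A[u']|_t+|b[u']|_t\le C$. We apply (S1), at scale $r$, to
$$w'_t-A[u']\cdot\nabla^mw'=A[u']\cdot\nabla^m\bar u+b[u']-\bar u_t$$
and find that $\|w'\|_{X_\tau}\to0$ as $\tau\to0$. So $w'=w$ on some interval $(0,\tau]$, by uniqueness of the fixed point. For $t\ge\tau$ the difference $u-u'$ solves a homogeneous linear parabolic system with smooth coefficients, and it vanishes by (S2).

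\medskip

\emph{Proof of (iii).} If $u_0\in C^k$, then $J\bar u\to Ju_0$ and $Jw\to0$ uniformly, so $u\in C^0([0,T];C^k)$. Let $u'$ be another solution in this class. As in~\cite{KL2}, we restart it at positive times. For small $s$, the jet $Ju'(s)$ lies in a fixed closed tubular neighbourhood of the graph of $Ju_0$, contained in $\cU$. Moreover $\omega_{u'(s)}(r)\to0$ as $r\to0$, uniformly in $s$. The solution $u'(s+\cdot)$ is smooth up to its initial time, hence tame. By (ii) it obeys the estimate of the theorem, whose constants are uniform under small translations in time. Thus $s^{1/m}\|\nabla^mu'(2s)\|_{L^\infty}\to0$ as $s\to0$. So $u'$ is tame and equals $u$.\qed

\section{Proof of Theorem~\ref{systems}}\label{secsys}

Data in $\cZ$ are covered by Theorem~\ref{exist}. Suppose that $u_0\notin\cZ$, say $u_0^1\notin\cZ$. We use systems of the form
\begin{equation}\label{tri}
u^a_t+(-\Delta)^pu^a=0\quad(a\ne2),\qquad u^2_t+(-\Delta)^pu^2=G,
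\end{equation}
where $G$ is quasilinear and does not involve $\nabla^mu^a$ for $a\neq1$. The principal symbol is triangular, so these systems are parabolic on $\cJ$. Expanding in eigenfunctions of $\Delta$, we see that every solution has $u^1=U:=e^{-t(-\Delta)^p}u_0^1$.

Assume first that $u_0^1\notin W^{k,\infty}$. Then $JU$ is unbounded near $t=0$, so for every integer $\nu\ge1$ the set $\{t<1/\nu,\ |JU|^2>\nu\}$ has measure $\mu_\nu>0$. Choose a smooth $h\ge0$ with $h\ge\nu/\mu_\nu$ on $[\nu,\infty)$ for every $\nu$, and let $G=h(|Ju^1|^2)$. Then $G$ has infinite integral over every $M\times(0,T]$. Integrating the equation for $u^2$, we get $\int_Mu^2(t)\to-\infty$ as $t\to0$. Hence there is no solution.

From now on $u_0^1\in W^{k,\infty}\setminus\cZ$.

\medskip

\emph{Step 1: the system.} Let $r=t^{1/m}$. Theorem~\ref{exist}, applied to a small multiple of $u_0^1$, gives $|JU|+r|\nabla^mU|\le C$ for small $t$. Applying (S1) at scale $r$ to $U$ minus a Taylor polynomial of degree $k-1$, we obtain
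\begin{equation}\label{Ubounds}
|\de_t^lD^jU|\le C_{j,l}\,r^{k-j-ml}\qquad\text{for }j\ge k.
\end{equation}
The quantity $r\|\nabla^mU(t)\|_{L^\infty}$ does not tend to zero. Otherwise we would have $|U(t)-u_0^1|=o(r^k)$, and $U(t)$ would differ by $o(r^k)$ from its Taylor polynomials of degree $k$ on balls of radius $r$; this would give $u_0^1\in\cZ$.

Hence there are a chart, points $x_\nu\to x_0$, times $t_\nu=r_\nu^m\to0$ and a multi--index $\gamma$ of length $k$ such that, after a permutation of the coordinates, $r_\nu|\de_1\de^\gamma U(x_\nu,t_\nu)|\ge c$. Introduce variables $(y,\tau)$ by
$$x=x_\nu+r_\nu y,\qquad t=t_\nu(1+\tau),\qquad y=(y_1,y').$$
By~\eqref{Ubounds}, along a subsequence $\de^\gamma U$ converges in $C^1$ near the origin in these variables, and the limit has nonzero $y_1$--derivative at the origin. So we can choose constants $a_0,a_1$, a small $\rho>0$ and a small ball $\Omega$ in the variables $(y',\tau)$ such that
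$$s=a_0+a_1\de^\gamma u^1$$
has the following properties on $[-\rho,\rho]\times\Omega$, for all large $\nu$. Its $C^1$ norm in $(y,\tau)$ is at most $C$ and $\de s/\de y_1\ge c$. Moreover $s<0$ for $y_1=-\rho$ and $s>k+1$ for $y_1=\rho$.

Let $\chi$ be a cut--off function supported in the chart and equal to one near $x_0$. We take in~\eqref{tri}
$$
G=\Lambda\,\chi(x)\sin(\pi s)\,e^{H}\,\frac{\de s}{\de x_1},\qquad H=(1+|Ju^2|^2)^{1/2},
$$
where $\Lambda$ is a large constant. This has the required form, because $s$ is a smooth function of $Ju^1$.

\medskip

\emph{Step 2: a test function.} Let $\mathcal D=\{0<s<k+1\}\subset[-\rho,\rho]\times\Omega$. For $l=0,\dots,k$ let $\theta_l=|\sin\pi s|$ where $l<s<l+1$, and $\theta_l=0$ elsewhere. For $(y',\tau)\in\Omega$ consider the $k\times(k+1)$ matrix
$$\Bigl(\int\theta_l\,y_1^i\,dy_1\Bigr)_{0\le i<k,\ 0\le l\le k}$$
and let $d_l(y',\tau)$ be the minor obtained by deleting column $l$. This minor is the integral of a Vandermonde determinant against the remaining $\theta$'s, which are supported in consecutive intervals. Hence $d_l\ge c$, and $d_l$ is Lipschitz, uniformly in $\nu$. Put
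$$\zeta=\dist((y',\tau),\de\Omega),\qquad\varphi=\zeta\sum_{l=0}^k(-1)^ld_l\theta_l.$$
The function $\varphi$ is uniformly Lipschitz and vanishes outside $\mathcal D$. On $\mathcal D$ we have $\varphi\sin\pi s\ge c\,\zeta\sin^2\pi s$. Finally $\int\varphi\,y_1^i\,dy_1=0$ for $i<k$, since this integral is a multiple of a determinant with two equal rows. Differentiating, we see that $\varphi_\tau$ has the same vanishing moments.

\medskip

\emph{Step 3: the contradiction.} Suppose that there is a solution on $M\times(0,T]$ and fix $\nu$ large, with $2t_\nu<T$. In the new variables $\tilde u=r_\nu^{-k}u^2$ satisfies
$$
\tilde u_\tau+(-1)^pr_\nu\dive_g\bigl(\nabla\Delta^{p-1}u^2\bigr)=\Lambda\sin(\pi s)\,e^H\frac{\de s}{\de y_1}.
$$
We multiply by $\varphi$ and integrate in $(y,\tau)$. After one integration by parts, the second term is at most $C\int_{\mathcal D}H$. The first one equals $-\int\tilde u\varphi_\tau$. On each segment of $\mathcal D$ in the direction $y_1$ we may subtract from $\tilde u$ a Taylor polynomial of degree $k-1$ in $y_1$. So this term is at most $C\int_{\mathcal D}|\de_{y_1}^k\tilde u|\le C\int_{\mathcal D}H$. Therefore
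$$
\Lambda\int_{\mathcal D}\zeta\sin^2(\pi s)\,e^H\le C\int_{\mathcal D}H.
$$
The mean of $\log(\zeta\sin^2\pi s)$ over $\mathcal D$ is bounded below uniformly in $\nu$. If $\bar H$ is the mean of $H$ over $\mathcal D$, Jensen's inequality gives $\Lambda e^{\bar H}\le C\bar H$, with $C$ independent of $\Lambda$, $\nu$ and the solution. This is impossible if $\Lambda\ge C$.\qed

\section{Proof of Theorem~\ref{scalar}}\label{secscalar}

The key to part (a) is the following lemma, which we prove in Section~\ref{secTV}.

\begin{lemma}\label{TV}
Let $p\ge2$. Let $z$ be continuous on $\RR\times[0,1]$ with $v=\de_x^pz\in L^\infty$, and let $\sigma\in L^2(0,1;W^{p,2}_\loc(\RR))$. If
$$z_t=(-1)^{p-1}\de_x^p\sigma,\qquad|\sigma|\le1,\qquad\sigma v=|v|,$$
then $\de_x\sigma=0$.
\end{lemma}

Let $\phi:\RR\to\RR$ be smooth with $\phi'>0$ and let $0\le\alpha\le1$. Writing $x=(x_1,x')$, put $L=\de_1^2+\alpha\Delta_{x'}$ and $\Phi(\xi)=(\phi(\xi_1),\alpha\xi')$. We consider the Euclidean equation
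\begin{equation}\label{model}
u_t=(-1)^{p-1}\dive\Phi(DL^{p-1}u).
\end{equation}
Its leading coefficient has the form~\eqref{struct}, with $E_1=D\Phi$ and $E_\ell=\mathrm{diag}(1,\alpha,\dots,\alpha)$ for $\ell\ge2$. Let $\alpha>0$ and fix a point $x_0$ in a chart. We interpolate between these tensors and $g^{-1}$ with a fixed cut--off function, and use $b$ to cancel the terms containing Christoffel symbols. This gives an operator $Q_{\phi,\alpha}$ on $M$ of the form~\eqref{struct}, parabolic on $\cJ$, whose equation is~\eqref{model} near $x_0$. It is uniformly elliptic if $\inf\phi'>0$.

By a \emph{weak solution} of~\eqref{model} we mean a continuous function on $\RR^n\times[0,\infty)$, with $D^ku$ bounded, which solves the equation in the sense of distributions.

We shall use two general facts about a continuous function $f$ such that $f_t=(-1)^{p-1}\dive G$, with $D^kf$ and $G$ bounded. First, we have $|f-f*\varrho_\rho|\le C\rho^k$ and $|\de_t(f*\varrho_\rho)|\le C/\rho$ for every $\rho>0$. Hence
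\begin{equation}\label{timereg}
|f(x,t)-f(x,t')|\le C|t-t'|^{k/m}.
\end{equation}
Second, let $D_\alpha=(\de_1,\sqrt\alpha\,D_{x'})$ and let $\psi=\psi(x)$ be a test function. Integrating by parts $p$ times, we get
\begin{equation}\label{energy}
\Bigl|\frac12\frac d{dt}\int\psi|D_\alpha^{p-1}f|^2+\int\psi\,G\cdot DL^{p-1}f\Bigr|\le C\sum_{i=p-1}^{k-1}\int|G|\,|D^{k-i}\psi|\,|D^if|,
\end{equation}
with $C$ independent of $\alpha$. For nonsmooth $f$ this follows by mollification. If $f$ is defined on all of $\RR^n$, we can also take $\psi=\psi_0:=\exp(-\sqrt{1+|x|^2})$, which satisfies $|D^j\psi_0|\le C_j\psi_0$. In this section $\|\cdot\|$ is the norm of $L^2(\psi_0\,dx)$. The usual interpolation inequalities for intermediate derivatives hold for this norm, as one sees by summing them over unit cubes.

\begin{lemma}\label{blow}
Let $x_\nu\to x_0$ and $r_\nu\to0$. Suppose that $r_\nu^{-k}u_0(x_\nu+r_\nu y)-P_\nu(y)\to u_\infty(y)$ locally uniformly, for some polynomials $P_\nu$ of degree less than $k$. Fix $\phi$ and let $\alpha_\nu\in(0,1]$ converge to $\alpha$. If, for each operator $Q_{\phi,\alpha_\nu}$, problem~\eqref{eq0} has a short time solution with $|Ju|\le R$, then~\eqref{model} has a weak solution with datum $u_\infty$ and $|D^ku|\le CR$. The constant $C$ depends only on the chart and on $g$.
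\end{lemma}

\begin{proof}
Let $u^{(\nu)}$ be the given solutions, defined up to times $T_\nu$. Replacing $(x_\nu,r_\nu,P_\nu)$ by a subsequence, we may assume that $T_\nu/r_\nu^m\to\infty$. The functions
$$u_\nu(y,t)=r_\nu^{-k}u^{(\nu)}(x_\nu+r_\nu y,r_\nu^mt)-P_\nu(y)$$
solve~\eqref{model}, with parameter $\alpha_\nu$, on sets exhausting $\RR^n\times[0,\infty)$, and $|D^ku_\nu|\le CR$. By~\eqref{timereg} and interpolation, a subsequence converges locally uniformly to some $u$, together with its spatial derivatives of order less than $k$. We may also assume that the fluxes $\Sigma_\nu=\Phi_\nu(DL_\nu^{p-1}u_\nu)$ converge weakly$^*$ to some $\Sigma$. Then $u_t=(-1)^{p-1}\dive\Sigma$.

Put $\xi_\nu=DL_\nu^{p-1}u_\nu$ and $\eta_\nu=DL_\nu^{p-1}u$. Apply~\eqref{energy} to $f=u_\nu-u$ and $G=\Sigma_\nu-\Sigma$. On bounded time intervals this gives $\iint\psi(\Sigma_\nu-\Sigma)\cdot(\xi_\nu-\eta_\nu)\to0$. Now $\xi_\nu-\eta_\nu\to0$ weakly$^*$ and $\Phi_\nu(\eta_\nu)$ converges uniformly, so
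$$\iint\psi\,\bigl(\Phi_\nu(\xi_\nu)-\Phi_\nu(\eta_\nu)\bigr)\cdot(\xi_\nu-\eta_\nu)\to0.$$
Since $\phi'>0$, the first component of $\xi_\nu-\eta_\nu$ tends to zero in $L^2_\loc$. The other components of $\Phi_\nu$ are linear. Hence $\Sigma=\Phi(DL^{p-1}u)$.
\end{proof}

\begin{lemma}\label{oned}
Let $n=1$ and let $u$ be a weak solution of~\eqref{model}. Put $v=\de_x^ku$ and $\sigma=\phi(v)$, and suppose that $|v|\le R$. Then $\int_0^1\|\de_x^p\sigma\|^2dt\le C$, where $C$ depends only on $p$, $R$ and $\max_{[-R,R]}|\phi|$.
\end{lemma}

\begin{proof}
We first show some qualitative regularity, allowing the constants to depend on $\phi$. For $h>0$ let $\sigma_h=h^{-1}\int_t^{t+h}\sigma$, and set
$$f=\frac{u(t+h)-u(t)}h=(-1)^{p-1}\de_x\sigma_h,\qquad G=\frac{\sigma(t+h)-\sigma(t)}h.$$
Then $G\,\de_x^kf\ge c|\de_x^kf|^2$, $|G|\le C|\de_x^kf|$ and $|\sigma_h|\le C$. By~\eqref{energy} and interpolation,
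$$\frac d{dt}\|\de_x^p\sigma_h\|^2+c\|\de_x^m\sigma_h\|^2\le C,\qquad\|\de_x^p\sigma_h\|^2\le C\|\de_x^m\sigma_h\|+C.$$
Multiplying the first inequality by $t^2$ and using the second, we get $\int_0^1t^2\|\de_x^m\sigma_h\|^2dt\le C$, uniformly in $h$. Hence $v_t=(-1)^{p-1}\de_x^m\sigma$ is square integrable, with weight $\psi_0$, away from $t=0$.

Now let $F(v)=\int_0^v\phi$. The chain rule is justified and gives
$$\frac d{dt}\int\psi_0F(v)=-\int\de_x^p(\psi_0\sigma)\,\de_x^p\sigma\le-\frac12\|\de_x^p\sigma\|^2+C_p\|\sigma\|^2.$$
It remains to integrate in time.
\end{proof}

\begin{proof}[Proof of part (a)]
Since $u_0\notin\cZ$, there are $x_\nu\to x_0$ and $r_\nu\to0$ such that $u_0$ has uniform distance at least $cr_\nu^k$ from the polynomials of degree at most $k$ on $B_{r_\nu}(x_\nu)$. Subtract Taylor polynomials of degree $k-1$ and rescale. Along a subsequence we obtain a limit $u_\infty$ as in Lemma~\ref{blow}, which has bounded $k$--th derivatives and is not a polynomial of degree at most $k$.

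The powers $(e\cdot\xi)^{m}$, $e\in\RR^n$, span the homogeneous polynomials of degree $m$. So, after rotating the chart, $\de_1^{m}u_\infty\ne0$ as a distribution. Hence there is a rational number $a$ such that $\de_1^ku_\infty(\,\cdot\,,x')-a$ changes sign for a set of $x'$ of positive measure. (If $n=1$ there is just one line to consider.) For $\delta=1,\frac12,\frac13,\dots$ put
$$\phi_\delta(s)=\tanh\frac{s-a}\delta+\delta(s-a).$$

Suppose that all the operators $Q_{\phi_\delta,\alpha}$, $\alpha>0$, admit short time solutions with $|Ju|\le R$. Lemma~\ref{blow}, with $\alpha_\nu\to0$, gives weak solutions $u^\delta$ of
$$u_t=(-1)^{p-1}\de_1\phi_\delta(\de_1^ku),\qquad u(\,\cdot\,,0)=u_\infty,\qquad|D^ku|\le CR.$$
By Fubini's theorem this equation holds on almost every line $x'=\mathrm{const}$. Fix a line on which it holds for all $\delta$ and on which $\de_1^ku_\infty-a$ changes sign, and write $x$ for $x_1$.

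Let $v^\delta=\de_x^ku^\delta-a$ and $\sigma^\delta=\phi_\delta(\de_x^ku^\delta)$. By~\eqref{timereg} and Lemma~\ref{oned}, along a subsequence $u^\delta\to u$ locally uniformly with $k-1$ spatial derivatives, and $\sigma^\delta\to\sigma$ weakly in $L^2(0,1;W^{p,2}_\loc)$. Clearly $|\sigma|\le1$ and $u_t=(-1)^{p-1}\de_x\sigma$. Put $v=\de_x^ku-a$. An integration by parts shows that $\sigma^\delta v^\delta\to\sigma v$ as distributions. Since $\sigma^\delta v^\delta\ge|v^\delta|-\delta$, we get $\sigma v\ge|v|$, that is, $\sigma v=|v|$.

Lemma~\ref{TV}, with $z=\de_x^{p-1}(u-ax^k/k!)$, shows that $\sigma$ depends only on $t$. Then $u=u_\infty$ for $t\le1$, and $\sigma(t)v=|v|$ implies that $\de_x^ku_\infty-a$ does not change sign. This contradiction proves the first assertion. The second follows from it and from Theorem~\ref{exist}.
\end{proof}

\begin{proof}[Proof of part (b)]
After dilating the chart, $u_0=u_\infty:=|x_1|^k/k!$ near $x_0=0$. We use $Q_{\phi,1}$, with an odd function $\phi$ to be constructed. By Lemma~\ref{blow}, a solution with bounded jet gives a weak solution of~\eqref{model} with $\alpha=1$ and datum $u_\infty$.

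\medskip

\emph{Step 1: reduction to an ordinary differential equation.} Such a weak solution is unique. Indeed, if $f$ is the difference of two of them, then~\eqref{energy} and the monotonicity of $\Phi$ give
$$\frac d{dt}\|D^{p-1}f\|^2+c\|D\Delta^{p-1}f\|^2\le C\sum_{i=p-1}^{k-1}\|D^if\|^2.$$
Integration by parts gives $\|D^kf\|^2\le\|D\Delta^{p-1}f\|^2+C\|D^kf\|\,\|D^{k-1}f\|$. By interpolation and Gronwall's lemma, $D^{p-1}f=0$. Then the two fluxes agree, so $f=0$.

The solution therefore has all the symmetries of the problem: it is independent of $x'$, even in $x_1$ and self--similar. For a continuous, odd and nondecreasing $\phi$, let us call \emph{$\phi$--profile} a bounded odd function $V$ such that $v(x,t)=V(xt^{-1/m})$ solves
$$v_t=(-1)^{p-1}\de_x^m\phi(v),\qquad v(x,0)=\operatorname{sign}x$$
in the weak sense. It suffices to find a smooth odd $\phi$, with $\phi'>0$, which has no profile.

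Let $V$ be a profile and $\sigma=\phi(V)$. Then $(-1)^pm\,\sigma^{(m)}=yV'$. Integrating once,
\begin{equation}\label{ode}
(-1)^pm\,\sigma^{(k)}=yV-\int_0^yV+\mathrm{const}.
\end{equation}
So $\sigma\in W^{k,\infty}_\loc$ and $\sigma(0)=0$. For $y>0$ we write the right--hand side as $y(V-W)$. The function $W$ is locally Lipschitz and $W'=(V-W)/y$.

\medskip

\emph{Step 2: if $\kappa>1$ and $\phi$ is strictly increasing on $[-\kappa,\kappa]$ and constant on $[\kappa,\infty)$, then every $\phi$--profile satisfies $|V|\le\kappa$.} Suppose that $V>\kappa$ on a subset of $(0,\infty)$ of positive measure; the case $V<-\kappa$ is analogous. Let $\rho=\phi(\kappa)-\sigma\ge0$. At almost every zero of $\rho$ its derivatives up to order $k$ vanish, and then $V=W$. So there is $y_0>0$ with $W(y_0)>\kappa$ and $\rho^{(j)}(y_0)=0$ for $j<k$.

Let $I$ be the component of $\{y>0:W>\kappa\}$ containing $y_0$. Where $\rho>0$ we have $V<\kappa$, so $V\le W$ almost everywhere on $I$. By~\eqref{ode}, $\rho^{(k)}$ does not change sign on $I$. Since $k$ is odd, Taylor's formula shows that $\rho\le0$, hence $\rho=0$, on one of the two components of $I\setminus\{y_0\}$. On this component $V=W$ and $W'=0$, so $V=W=W(y_0)>\kappa$. Thus the component extends to $0$ or to $+\infty$. The first case contradicts $\sigma(0)=0$ and the second contradicts the initial condition.

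\medskip

\emph{Step 3: construction of $\phi$.} Say that $\phi$ \emph{escapes $\kappa$} if it has no profile with $|V|\le\kappa$. This depends only on the restriction of $\phi$ to $[-\kappa,\kappa]$.

For $\phi(s)=s$ the only profile is $V=2\int_0^y\Gamma$, where $\widehat\Gamma(\xi)=e^{-\xi^m}$. Since $p\ge2$,
$$\int_0^\infty y(1-V)\,dy=\int_0^\infty y^2\Gamma\,dy=0.$$
As $V(0)=0$, it follows that $\sup V>1$. So the identity escapes some $\kappa_0>1$.

Suppose now that $\phi$ is smooth and odd on $[-\kappa,\kappa]$, with $\phi'>0$, and that it escapes $\kappa>1$. By Step~2, its continuous extension by constants $\phi_*$ has no profile at all. Take smooth odd extensions $\phi_\nu$ of $\phi$ to $[-\kappa-1,\kappa+1]$, with positive derivative, converging uniformly to $\phi_*$. We claim that one of them escapes $\kappa+1$.

If not, there are $\phi_\nu$--profiles with $|V_\nu|\le\kappa+1$. By~\eqref{ode}, the bounded functions $\sigma_\nu=\phi_\nu(V_\nu)$ are bounded in $W^{k,\infty}_\loc$. Along a subsequence $\sigma_\nu\to\sigma$ locally uniformly and $V_\nu\to V$ weakly$^*$. Where $|\sigma|<\phi(\kappa)$ we have $V_\nu\to\phi^{-1}(\sigma)$, and where $\sigma=\pm\phi(\kappa)$ we have $\liminf(\pm V_\nu)\ge\kappa$. Hence $\sigma=\phi_*(V)$ and $V$ is a $\phi_*$--profile, which is impossible.

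Starting from the identity on $[-\kappa_0,\kappa_0]$ and iterating the claim, we obtain a smooth odd function on $\RR$, with positive derivative, which escapes $\kappa_0+j$ for every $j$. It has no profile.
\end{proof}

\section{Proof of Lemma~\ref{TV}}\label{secTV}

Primes and superscripts in brackets denote derivatives in $x$. Let $\mathcal P$ be the space of polynomials of degree less than $p$.

\medskip

\emph{Step 1: the structure of $\sigma$ at almost every time.} Let $I$ be a bounded interval with rational endpoints. The map $t\mapsto z(t)$ is absolutely continuous with values in $L^2(I)$. Its derivative belongs to $\mathcal P$ at almost every time at which $z(t)|_I\in\mathcal P$, since all but countably many of these times are limits of other such times. So almost every $t$ has the following property: on each interval where $v(t)=0$ almost everywhere, $\sigma(t)$ is a polynomial of degree at most $2p-1$. Fix such a $t$ at which, in addition, $\sigma\in W^{p,2}_\loc\subset C^{p-1}$ and $\sigma v=|v|$.

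Near a point where $\sigma'\ne0$ we have $|\sigma|<1$, hence $v=0$. Let $(x_-,x_+)$ be the maximal open interval around this point on which $v=0$ almost everywhere; we call it a \emph{facet}. It is bounded, because $\sigma$ is a bounded nonconstant polynomial on it. By maximality, $x_\pm$ are accumulation points of the set $\{|\sigma|=1\}$. By Rolle's theorem, the derivatives $\sigma',\dots,\sigma^{(p-1)}$ vanish at $x_\pm$. Since $\sigma'$ has degree at most $2p-2$,
\begin{equation}\label{facet}
\sigma'=\pm c_p\,\ell^{1-2p}(x-x_-)^{p-1}(x_+-x)^{p-1}\quad\text{on the facet},\qquad\ell=x_+-x_-,
\end{equation}
where $c_p>0$ is such that $\sigma$ goes from $\mp1$ to $\pm1$.

Distinct facets have disjoint closures. They are locally finite by the continuity of $\sigma$, and $\sigma'=0$ outside them. On a facet we have $|\sigma^{(p)}|\le C\ell^{-p}$ and $\int|\sigma^{(p)}|^2=c\,\ell^{1-2p}$. As $\ell^{-p}\le\ell^{1-2p}$ for $\ell\le1$, we conclude that
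\begin{equation}\label{sup}
\|\sigma^{(p)}(t)\|_{L^\infty(-a,a)}\le C\bigl(1+\|\sigma^{(p)}(t)\|^2_{L^2(-a-1,a+1)}\bigr)\qquad\text{for every }a>0.
\end{equation}
The right--hand side is integrable in $t$.

\medskip

\emph{Step 2: the motion of an endpoint.} Suppose that the lemma is false. Then facets exist for a set of times of positive measure. Changing the signs of $z$ and $\sigma$ if necessary, we find a bounded interval $I_0$ and a set $E$ of positive measure such that, for $t\in E$, the interval $I_0$ lies in a facet on which $\sigma$ increases. Its right endpoint $x_+(t)=\inf\{x>\sup I_0:\sigma(x,t)=1\}$ is measurable in $t$.

Let $q_t\in\mathcal P$ be the polynomial which agrees with $(-1)^{p-1}\sigma^{(p)}(t)$ on this facet. By~\eqref{facet}, $q_t(x_+(t))>0$. Passing to a subset of $E$ of positive measure, we find $\eta,c>0$ and $\beta\ge\sup I_0$ such that, for all $t\in E$,
$$
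\beta\le x_+(t)\le\beta+\eta/2,\qquad\sigma(t)=1\ \text{ and }\ q_t\ge c\quad\text{on }[x_+(t),x_+(t)+\eta].
$$

Let $\Pi$ be the orthogonal projection of $L^2(I_0)$ onto $\mathcal P$. We regard its values as polynomials on $\RR$ and put $\mu=z-\Pi z$. Let $x\in I:=(\beta,\beta+\eta)$. For $t\in E$, the function $\mu(t)$ vanishes on the facet, and $\mu^{(p)}=v\ge0$ on $[x_+(t),x_+(t)+\eta]$. Since $v$ is bounded,
\begin{equation}\label{mu}
0\le\mu(x,t)\le C\bigl(x-x_+(t)\bigr)_+^p.
\end{equation}
Moreover $\mu_t=(-1)^{p-1}(\sigma^{(p)}-\Pi\sigma^{(p)})$. For $t\in E$ this is zero if $x<x_+(t)$, and it equals $-q_t(x)\le-c$ if $x>x_+(t)$. For $t\notin E$, estimate~\eqref{sup} gives $|\mu_t|\le h(t)$ with $h\in L^1(0,1)$.

We integrate $\mu_t$ between two times $t<s$ of $E$ and use~\eqref{mu} at both. The result is
\begin{equation}\label{occ}
c\,\bigl|\{\tau\in E\cap[t,s]:x_+(\tau)<x\}\bigr|\le C\bigl(x-x_+(t)\bigr)_+^p+\int_{[t,s]\setminus E}h.
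\end{equation}
This holds for almost every $x\in I$, and hence for every $x\in I$, because both sides are continuous from the left in $x$.

\medskip

\emph{Step 3: conclusion.} For almost every $t\in E$ we have $\int_{[t,s]\setminus E}(1+h)=o(s-t)$ as $s\downarrow t$. Fix such a $t$ and any $\lambda>0$, and take $x=x_+(t)+\lambda(s-t)$ in~\eqref{occ}. Since $p\ge2$, the right--hand side is $o(s-t)$. Hence
$$\frac{x_+(\tau)-x_+(t)}{\tau-t}\ge\lambda$$
for all $\tau$ in a set of right density one at $t$. In other words, $x_+$ has approximate right derivative $+\infty$ at almost every point of $E$.

This contradicts the Denjoy--Khintchine theorem~\cite[Chapter~IX]{Sa}. By that theorem, at almost every point a finite measurable function either has a finite approximate derivative, or has both upper approximate derivates equal to $+\infty$ and both lower ones equal to $-\infty$.\qed

\section{Weighted Schauder Estimates}\label{seclin}

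\begin{proof}[Proof of Proposition~\ref{linear}]
The operator is clearly bounded. Let $w\in X_T$ and $f=w_t-\bar A\cdot\nabla^mw$. Applying (S1), after rescaling, to cylinders of radius comparable to $t^{1/m}$ over $[t/4,t]$, we get
\begin{equation}\label{schauder}
\|w\|_{X_T}\le C\bigl(\|f\|_{Y_T}+\sup t^{-k/m}|w|\bigr).
\end{equation}
We remove the last term by a blow--up argument, as in~\cite{Si}. If it cannot be bounded by $C\|f\|_{Y_T}$ for any choice of $\ve_1$ and $C$, there are sequences $T_\nu,\bar A_\nu,w_\nu,f_\nu$ with
$$T_\nu\to0,\qquad\sup_t t^{1/(2m)}[\bar A_\nu]_t\to0,\qquad\|f_\nu\|_{Y_{T_\nu}}\to0,\qquad\sup t^{-k/m}|w_\nu|=1.$$
Choose points $x_\nu$ and times $t_\nu=r_\nu^m$ with $|w_\nu(x_\nu,t_\nu)|\ge r_\nu^k/2$. We may assume that the points converge within one chart. By~\eqref{schauder}, a subsequence of
$$r_\nu^{-k}w_\nu(x_\nu+r_\nu y,t_\nu\tau)$$
converges on compact subsets of $\RR^n\times(0,1]$, with $m$ derivatives in space and one in time. The limit $w$ satisfies $|w(0,1)|\ge1/2$ and $|D^jw|\le C\tau^{(k-j)/m}$ for $j\le m$. The oscillation of the rescaled coefficients tends to zero on each compact set. Therefore $w_\tau=A_\infty\cdot D^mw$ with a constant tensor $A_\infty$.

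Let $\varphi$ have Fourier transform in $C_c^\infty(\RR^n)$. The adjoint system with final value $\varphi$ at $\tau=1$ has a solution which is bounded in the Schwartz class on $[0,1]$. Its pairing with $w(\tau)$ is constant in $\tau$ and tends to zero as $\tau\to0$. So $\int w(\,\cdot\,,1)\cdot\varphi=0$ for all such $\varphi$, and $w(\,\cdot\,,1)=0$. This is a contradiction, and we have proved that $\|w\|_{X_T}\le C\|f\|_{Y_T}$.

It remains to show surjectivity. Given $f\in Y_T$, let $f_\delta=\eta(t/\delta)f$, where $\eta$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. Then $\|f_\delta\|_{Y_T}\le C\|f\|_{Y_T}$. By (S2) we can solve the system with right--hand side $f_\delta$ on $M\times[\delta/2,T]$, with zero initial datum. The solution vanishes for $t\le\delta$, so its extension by zero belongs to $X_T$, and its norm is at most $C\|f\|_{Y_T}$. As $\delta\to0$, the Ascoli--Arzel\`a theorem gives a solution in $X_T$ with right--hand side $f$.
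\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P.~Auscher and S.~Bechtel, \emph{Existence and uniqueness of weak solutions to quasilinear PDEs with critical data}, arXiv:2605.00439.

\bibitem{BP} P.~Baras and M.~Pierre, \emph{Crit\`ere d'existence de solutions positives pour des \'equations semi--lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 185--212.

\bibitem{CHN1} K.~Chen, R.~Hu and Q.-H.~Nguyen, \emph{Well--posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

\bibitem{CHN2} K.~Chen, R.~Hu and Q.-H.~Nguyen, \emph{Schauder--type estimates and well--posedness for nonlocal quasilinear evolution equations in fluid dynamics}, arXiv:2604.10682.

\bibitem{EH} K.~Ecker and G.~Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

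\bibitem{GG} M.-H.~Giga and Y.~Giga, \emph{Very singular diffusion equations: second and fourth order problems}, Japan J. Indust. Appl. Math. \textbf{27} (2010), 323--345.

\bibitem{He} O.~Hershkovits, \emph{Mean curvature flow of Reifenberg sets}, arXiv:1412.4799.

\bibitem{Hu} H.~Huang, \emph{The Cauchy problem for fully nonlinear parabolic systems on manifolds}, arXiv:1506.05030.

\bibitem{KL1} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{KL2} H.~Koch and T.~Lamm, \emph{Parabolic equations with rough data}, arXiv:1310.3658.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Lu} A.~Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{MM} C.~Mantegazza and L.~Martinazzi, \emph{A note on quasilinear parabolic equations on manifolds}, arXiv:1010.0733.

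\bibitem{Sa} S.~Saks, \emph{Theory of the integral}, second edition, Monografie Matematyczne 7, 1937.

\bibitem{Si} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{So} V.~A.~Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. \textbf{83} (1965), 3--163.

\end{thebibliography}

\end{document}
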